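\documentclass[11pt,a4paper]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{paralist}
\usepackage{framed}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\INV}{\mathsf{INV}}
\newcommand{\FC}[1]{\mathbf{F}_{#1}}
\newcommand{\FF}[1]{\mathscr{F}_{<#1}}
\newcommand{\nd}[1]{\langle #1\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\val}{\mathsf{val}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\wid}{\mathsf{wd}}
\newcommand{\emb}{\sqsubseteq}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rX}{\mathsf{X}}
\newcommand{\rZ}{\mathsf{Z}}
\newcommand{\rP}{\mathsf{P}}
\newcommand{\rB}{\mathsf{B}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rK}{\mathsf{K}}

\begin{document}

\title{On the Complexity of Inferring Universal Invariants for Linked Lists}
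\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of deciding whether a program over acyclic
singly-linked lists, described by $\exists^*\forall^*$ sentences with a
reachability predicate, can be proved safe by a universally quantified
inductive invariant. Padon, Immerman, Shoham, Karbyshev and Sagiv showed
in 2016 that this problem is decidable, using Kruskal's tree theorem, and
that it is at least as hard as the Ackermannian safety problem for lossy
counter machines. We prove that it is complete for the fast-growing class
$\FC{\varphi_\omega(0)}$, where $\varphi$ is the Veblen function. In
particular, it is not solved by any algorithm whose termination is
provable in Peano arithmetic. The matching bounds come from
\begin{inparaenum}[(i)]
\item a length function theorem for labelled forests ordered by induced
  substructure, and
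\item a hydra game on forests whose value can be both computed and
  certified by a program that may lose memory cells at any time.
\end{inparaenum}
\end{abstract}

\section{Introduction}

The Bernays-Sch\"onfinkel-Ramsey fragment of first-order logic, also known
as effectively propositional logic, consists of the sentences with
quantifier prefix $\exists^*\forall^*$ over relation symbols and
constants. It is decidable, and it can describe programs that manipulate
acyclic singly-linked lists, because reachability along one pointer field
has a universal axiomatization and quantifier-free update formulae
\cite{IBINS13}. One can therefore check automatically that a given
universal sentence is an inductive invariant of such a program. Finding
the invariant is the task of inference procedures such as
$\mathrm{PDR}^\forall$ \cite{KBIRS17}.

Briefly, a state of such a program is a finite forest, given by its
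reachability relation, together with unary predicates for the contents of
the cells and constants for the program variables. The initial states, the
transitions and the error states are defined by $\exists^*\forall^*$
sentences. The decision problem behind inference, which we call $\INV$,
asks whether some universal inductive invariant excludes the error states.

Padon, Immerman, Shoham, Karbyshev and Sagiv \cite{PISKS16} proved that
$\INV$ is decidable, although safety itself is not. A universal sentence
survives the deletion of cells, and an invariant exists exactly when the
program remains safe if cells may vanish at any moment. This \emph{lossy}
safety problem is solved by a backward search, which terminates by
Kruskal's theorem. They also gave a reduction from lossy counter machines,
whose safety problem is hard for the Ackermannian class $\FC{\omega}$
\cite{Sch10}. We know of no better lower bound in the literature, while
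the general upper bounds for Kruskal's theorem lie at the small Veblen
ordinal \cite{Wei94}. We close this gap.

\medskip\noindent{\bf Our contributions.}
Let $\varphi_i$ be the $i$-th Veblen function, so that
$\varphi_1(0)=\varepsilon_0$ and $\varphi_\omega(0)=\sup_i\varphi_i(0)$.
\begin{compactenum}
\item The problem $\INV$ is $\FC{\varphi_\omega(0)}$-complete. It is
  already this hard to distinguish the programs that have a real error
  from those that have a universal invariant (Theorem~\ref{thm:main}).
\item The level in the Veblen hierarchy is governed by the number $r$ of
  unary predicates. For fixed $r$ and any number of constants, we give
  lower and upper bounds of the form $\FC{\varphi_i(0)}$ with
  $i=2^{\Theta(r)}$ (Theorem~\ref{thm:fixed}).
\item No algorithm for $\INV$ can be proved to terminate in Peano
  arithmetic, and no provably total function of Peano arithmetic bounds
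  the number of quantifiers that an invariant needs
  (Corollary~\ref{cor:pa}).
\end{compactenum}

\medskip
The main difficulty is the lower bound. The usual method for lossy systems
\cite{Sch10} computes a large budget, simulates a counter machine within
that budget, and then runs the first computation backwards to check that
nothing was lost. When ordinals are stored as unordered trees, this
requires finding the smallest summand of an ordinal, which is delicate
even below $\varepsilon_0$ \cite{BS26}. Our trees have unbounded depth and
may lose inner nodes. We avoid comparing ordinals altogether. The budget
is the largest size that a forest can reach in a nondeterministic game. To
check it, the program builds a pool of forests from which \emph{every}
play stays within the budget. A loss never makes a member of this pool
incorrect.

\medskip\noindent{\bf Related Work.}
The classes $\FC{\alpha}$ are due to Schmitz \cite{Schmitz16}, whose
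catalogue of complete problems reaches $\FC{\varepsilon_0}$ with priority
channel systems \cite{HSS14} and nested counter systems \cite{DT16}.
Balasubramanian and Schmidt \cite{BS26} recently repaired the lower bound
for the latter, and obtained tight bounds at each nesting depth in the
presence of resets. Their trees have bounded height and lose whole
subtrees.

The link between universal invariants and lossy runs
(Proposition~\ref{prop:backward}) is from \cite{PISKS16,KBIRS17}. Our
upper bound uses the method of residuals and reflections
\cite{JP77,Has94,SS11}, together with ordinal norms as in \cite{BCW94}.
That the Veblen functions measure tree embeddings which need not preserve
infima was shown by Friedman and Weiermann \cite{FW23}; see \cite{Smi26}
for a related order. Those results concern maximal order types. We need
bounds on the length of controlled sequences, uniformly in the vocabulary,
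and we prove them directly. Our game is a relative of the Kirby-Paris
hydra \cite{KP82}, and its termination proof is the familiar ordinal
interpretation of the multiset path order \cite{DO88}; see \cite{EKO21}
for hydras based on path orders.

\section{Preliminaries}

A sequence $a_0,a_1,\ldots$ in a quasi-order is \emph{bad} if
$a_i\not\leq a_j$ whenever $i<j$. A map $\rho$ between quasi-orders is a
\emph{reflection} if $\rho(a)\leq\rho(b)$ implies $a\leq b$. Reflections
send bad sequences to bad sequences.

A \emph{forest} is a finite labelled partial order $(G,\preceq)$ in which
the nodes above any given node form a chain. Roots are maximal, the
\emph{subtree} at $v$ consists of the nodes $u\preceq v$, and $|G|$ is the
number of nodes. We write $G+H$ for the disjoint union, $n\cdot G$ for the
union of $n$ copies of $G$, and $\nd{a}G$ for $G$ with a new root labelled
$a$ on top. Thus $\nd{a}^nG$ has a chain of $n$ new nodes on top. We
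abbreviate $\nd{a}\emptyset$ to $\nd{a}$.

To \emph{delete} nodes is to take the order induced on the remaining
nodes, so the children of a deleted node pass to its parent. We write
$G\emb H$, and say that $G$ \emph{embeds} in $H$, if $G$ is isomorphic to
a forest obtained from $H$ by deletions.

\subsection{List Systems and Universal Invariants}

A \emph{vocabulary} consists of the binary symbol $\preceq$, finitely many
unary predicates and finitely many constants. Equality is always
available. A \emph{state} is a finite nonempty structure in which
$\preceq$ is a forest order. Intuitively, each cell points to its parent,
roots point to null, and $u\preceq v$ says that $v$ is reachable from $u$.
For states, $s\emb t$ means that $s$ is isomorphic to a substructure of
$t$.

\begin{definition}[\cite{PISKS16}]
A \emph{list system} consists of a vocabulary and three
$\exists^*\forall^*$ sentences $\Init$, $\Bad$ and $\Tr$. The first two
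define the \emph{initial} and the \emph{error} states. The third uses two
copies of the vocabulary and defines the \emph{transitions} $s\to t$
between states with the same universe. A \emph{universal invariant} is a
$\forall^*$ sentence that holds in all initial states, is preserved by all
transitions, and fails in all error states. The problem $\INV$ asks
whether a given list system has a universal invariant, and $\INV_r$ is its
restriction to at most $r$ unary predicates.
\end{definition}

Allowing infinite structures would not change the problem, by the finite
model property of $\exists^*\forall^*$ sentences. A system is
\emph{unsafe} if a sequence of transitions leads from an initial state to
an error state. A \emph{lossy run} is a sequence of steps, each of which
is a transition or a passage to a substructure. It is a \emph{lossy error
run} if it leads from an initial state to an error state.

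Let $U_0=\emptyset$, and let $U_{j+1}$ consist of the states having a
substructure that is an error state or has a transition into $U_j$. These
sets are upward closed for $\emb$ and form an increasing chain. Their
union is the set of states from which a lossy run reaches an error state.
The \emph{size} $m$ of a system is the length of its description,
including the vocabulary.

\begin{proposition}\label{prop:backward}
For a list system of size $m$, the following hold.
\begin{compactenum}
\item Every state in $U_j$ has a substructure in $U_j$ with at most $mj$
  elements.
\item Suppose $U_\ell=U_{\ell+1}$. Then a universal invariant exists iff
  there is no lossy error run, iff $U_\ell$ contains no initial state. In
  that case some universal invariant has at most $m\ell$ variables.
\end{compactenum}
\end{proposition}

\begin{proof}
(1) We use induction on $j$. An $\exists^*\forall^*$ sentence remains true
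on every nonempty subset that contains the constants and the existential
witnesses. So every error state contains an error state with at most $m$
elements. If $s\to t\in U_j$, take a substructure $t_0\in U_j$ of $t$ with
at most $mj$ elements. Restrict both $s$ and $t$ to the elements of $t_0$,
the constants of $s$ and the witnesses of $\Tr$. The result is a
transition into $U_j$ on at most $m(j+1)$ elements.

(2) The chain is constant from $U_\ell$ on, so the last two conditions are
equivalent. A universal invariant is preserved along lossy runs, and hence
excludes lossy error runs. Conversely, by (1), the complement of $U_\ell$
is defined by forbidding finitely many substructures with at most $m\ell$
elements. This is a universal sentence with at most $m\ell$ variables. It
is preserved by transitions and fails in error states, so it is an
invariant if it holds initially. \qed
\end{proof}

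\subsection{Ordinals and Fast-Growing Classes}

We recall some standard facts about the Veblen functions \cite{Gal91}. Let
$\varphi_0(\alpha)=\omega^\alpha$, let $\varphi_{i+1}$ enumerate the fixed
points of $\varphi_i$, and put $\Omega=\varphi_\omega(0)$. Each
$\varphi_i$ is strictly increasing, and
$\alpha\leq\varphi_j(\alpha)\leq\varphi_i(\alpha)$ for $j\leq i$. A value
of $\varphi_i$ is a fixed point of every $\varphi_j$ with $j<i$. It is
also \emph{principal}: the ordinals below it are closed under $+$ and
under the natural sum $\oplus$. Every $\alpha<\Omega$ has a unique
\emph{normal form}
\[
\alpha=\varphi_{i_1}(\delta_1)+\cdots+\varphi_{i_p}(\delta_p),
\qquad p\geq0,
\]
with nonincreasing summands and $\delta_j<\varphi_{i_j}(\delta_j)$. Its
\emph{norm} is $N(\alpha)=\sum_j(1+N(\delta_j))$.

We put $\theta_i(\alpha)=\varphi_i(\alpha+1)$. By the facts above,
$\theta_i$ is strictly increasing, $\theta_i(\alpha)$ is a limit ordinal
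greater than $\alpha$, its norm is $N(\alpha)+2$, and
\begin{equation}\label{eq:closed}
\text{the ordinals below $\theta_i(\alpha)$ are closed under $\oplus$ and
under $\theta_j$ for all $j<i$.}
\end{equation}

We use the usual fundamental sequences. If a limit ordinal has normal form
$\gamma+\tau$ with last summand $\tau$, then
$(\gamma+\tau)[n]=\gamma+\tau[n]$. For a single summand in normal form,
\[
\begin{array}{rclcrcl}
\varphi_0(\delta+1)[n]&=&\varphi_0(\delta)\cdot(n+1),&\quad&
\varphi_i(\delta)[n]&=&\varphi_i(\delta[n])\ \text{ for limit }\delta,\\[1mm]
\varphi_{i+1}(0)[n]&=&\varphi_i^{n+1}(0),&&
\varphi_{i+1}(\delta+1)[n]&=&\varphi_i^{n+1}(\varphi_{i+1}(\delta)+1).
\end{array}
\]
Finally, $\Omega[n]=\varphi_n(0)$. The fast-growing functions are
\[
F_0(n)=n+1,\qquad F_{\alpha+1}(n)=F_\alpha^{n+1}(n),\qquad
F_\lambda(n)=F_{\lambda[n]}(n)\ \text{ for limit }\lambda.
\]
They satisfy $F_\alpha(n)>n$. We have $F_2(n)=2^{n+1}(n+1)-1$, and $F_3$
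is increasing and grows like a tower of exponentials.

For $3\leq\alpha\leq\Omega$, let $\FF{\alpha}$ be the class of functions
computable in time $F_\beta^c(n)$ for some $\beta<\alpha$ and $c\in\nat$.
It contains the elementary functions. Following \cite{Schmitz16}, where
the definition is given for $\alpha\leq\varepsilon_0$, we set
\[
\FC{\alpha}=\bigcup_{p\in\FF{\alpha}}
\mathsf{DTIME}\big(F_\alpha(p(n))\big).
\]
Hardness for $\FC{\alpha}$ refers to many-one reductions in $\FF{\alpha}$.

\section{Bad Sequences of Forests}\label{sec:upper}

To bound the length of the chain $(U_j)$, we turn a bad sequence of states
into a decreasing sequence of ordinals whose norms are under control.

\subsection{Types and Residuals}

\begin{definition}
\emph{Types} are generated by the following grammar, where $S$ ranges over
finite sets:
\[
A::=\zero\mid\one\mid A+A\mid A\times A\mid A^*\mid T_S(A).
\]
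Each type denotes a quasi-order. The first five cases are the empty order,
the singleton, the disjoint union, the componentwise product, and finite
words under the subword embedding. The elements of $T_S(A)$ are the
forests labelled in $S\uplus A$ whose $A$-labelled nodes are leaves. Here
$G\leq H$ if some injection from $G$ to $H$ preserves and reflects
$\preceq$, preserves $S$-labels, and sends each $A$-labelled leaf to a
leaf with a greater or equal $A$-label.
\end{definition}

A finite set $S$, ordered by equality, is identified with the type
$\one+\cdots+\one$, or with $\zero$ if it is empty. The size of a type is
its number of symbols, where $T_S$ counts for $2|S|+1$. The \emph{width}
$\wid(a)$ of an element $a$ is the largest length of a word, or number of
nodes of a forest, that occurs in $a$ at any depth of nesting. It is $0$
if there is none. We assign ordinals to types by
\[
\begin{array}{c}
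o(\zero)=0,\qquad o(\one)=1,\qquad o(A+B)=o(A)\oplus o(B),\\[1mm]
o(A\times B)=\theta_0(o(A)\oplus o(B)),\qquad o(A^*)=\theta_1(o(A)),\\[1mm]
o(T_S(A))=\theta_{|S|+2}(o(A)).
\end{array}
\]
Note that $N(o(A))\leq2\,\size(A)$.

\begin{definition}\label{def:residual}
For $a\in A$, the \emph{residual} type $A/a$ is defined by recursion on
$A$ and then on $a$. Below, $C$ stands for $T_S(A)$, and $s\in S$.
\[
\begin{array}{rcl}
\one/a&=&\zero\\
(A+B)/a&=&A/a+B\quad\text{for $a\in A$, and symmetrically for $B$}\\
(A\times B)/(a,b)&=&(A/a\times B)+(A\times B/b)\\
A^*/\epsilon&=&\zero\\
A^*/az&=&(A/a)^*+\big((A/a)^*\times(A\times A^*/z)\big)\\
C/\emptyset&=&\zero\\
C/\nd{a}&=&T_S(A/a)\quad\text{for }a\in A\\
C/\nd{s}G&=&T_{S\setminus\{s\}}(A+C/G)\\
C/(G_1+G_2)&=&(S+A+C/G_1+C/G_2)^*
\end{array}
\]
In the last line, one decomposition into nonempty $G_1,G_2$ is fixed for
each forest with several roots.
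\end{definition}

We say that $b$ \emph{avoids} $a$ if $a\not\leq b$. Intuitively, $A/a$ is
a simpler type in which all elements that avoid $a$ can be stored.

\begin{lemma}\label{lem:residual}
For every type $A$ and every $a\in A$:
\begin{compactenum}
\item there is a reflection $\rho_a$ from the elements of $A$ that avoid
  $a$ into $A/a$, and it does not increase width;
\item $o(A/a)<o(A)$;
\item $\size(A/a)\leq(9(w+1))^{\size(A)}$ whenever $\wid(a)\leq w$.
\end{compactenum}
\end{lemma}

\begin{proof}
All three parts follow the recursion of Definition~\ref{def:residual}.

(1) When the residual is $\zero$, no element avoids $a$. Sums are
immediate. A pair that avoids $(a,b)$ does so in one of its components,
and we apply the corresponding reflection to that component. Consider a
word that avoids $az$. If all its letters avoid $a$, we apply $\rho_a$ to
each letter. Otherwise the word is $z_1cz_2$, where $c$ is its first
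letter with $a\leq c$. Then $z_2$ avoids $z$, and we map the word to
$(\rho_a(z_1),(c,\rho_z(z_2)))$, with $\rho_a$ applied letterwise. This
is a reflection because embeddings of the three parts can be concatenated.

Now let $H\in C=T_S(A)$. If $H$ avoids $\nd{a}$, all its $A$-labels avoid
$a$, and we apply $\rho_a$ to them.

Suppose that $H$ avoids $\nd{s}G$. For each maximal node labelled $s$, the
forest $H'$ strictly below it avoids $G$. Replace the subtree at that node
by a leaf labelled $\rho_G(H')$. No node labelled $s$ remains. An
embedding between two resulting forests sends new leaves to new leaves. By
induction, the subtrees that they replace embed in the same way, and these
embeddings combine into an embedding of the original forests.

Suppose that $H$ avoids $G_1+G_2$. Call a node \emph{heavy} if its subtree
avoids neither $G_1$ nor $G_2$. Ancestors of heavy nodes are heavy, and
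two incomparable heavy nodes would give $G_1+G_2\leq H$. So the heavy
nodes form a possibly empty path $v_1\succ\cdots\succ v_p$ that starts at
a root. The other nodes form trees, each of which is a component of $H$ or
hangs from some $v_j$. Each such tree avoids $G_1$ or $G_2$, and so gives
a letter in $C/G_1+C/G_2$. Let $z_0$ list the letters of the components,
and $z_j$ those of the trees hanging from $v_j$, in any order. Map $H$ to
the word
\[
z_0\ \mathrm{label}(v_1)\ z_1\ \cdots\ \mathrm{label}(v_p)\ z_p .
\]
Nodes that belong to different positions of this word are comparable
exactly when the earlier position is a heavy node, which is then the
ancestor. A subword embedding preserves the order of positions and the
summand to which each letter belongs. By induction it embeds the
corresponding trees, so it yields an embedding of the forests.

In every case, the length of a new word and the number of nodes of a new
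forest are bounded by the length or number of nodes of the object that it
comes from. Hence width does not increase.

(2) The cases with residual $\zero$, and sums, are immediate. For a
product, both summands of the residual have smaller ordinals because
$\theta_0$ is strictly increasing, and (\ref{eq:closed}) applies to their
sum. For $A^*/az$, the ordinals of $(A/a)^*$, $A$ and $A^*/z$ are below
$\theta_1(o(A))$, and they are combined by $\oplus$ and $\theta_0$. For
$C/\nd{a}$ we use that $\theta_{|S|+2}$ is strictly increasing. In the
last two cases, the ordinals of $S$, of $A$ and of the inner residuals are
below $\theta_{|S|+2}(o(A))$. They are combined by $\oplus$ and by
$\theta_{|S|+1}$ or $\theta_1$, so (\ref{eq:closed}) applies again.

(3) Let $\sigma$ be the size of the type and $\kappa=9(w+1)$. The case
$\sigma=1$ is trivial, so let $\sigma\geq2$. By induction, the residuals
of immediate subtypes that occur have size at most $\kappa^{\sigma-1}$.
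Unfolding the recursion on the element uses at most $3w+1$ clauses: a word
of length $n$ needs $n+1$, and a forest with $n\geq1$ nodes needs at most
$3n-1$. Apart from its recursive calls on the same type, each clause
contributes at most $2\kappa^{\sigma-1}+\sigma+4\leq3\kappa^{\sigma-1}$
symbols. The total is at most $3(3w+1)\kappa^{\sigma-1}\leq\kappa^\sigma$.
\qed
\end{proof}

Next we represent states in a type whose Veblen index does not depend on
the number of constants.

\begin{lemma}\label{lem:states}
For a vocabulary with at most $m$ symbols, $r$ of which are unary
predicates, there is a type $A$ with $\size(A)\leq2^{O(m)}$ and
$o(A)<\varphi_{2^r+3}(0)$, and a reflection of the states into $A$ that
sends each state $s$ to an element of width at most $|s|$.
\end{lemma}

\begin{proof}
Let $c_1,\ldots,c_q$ be the constants, and call their values \emph{named}
nodes. Label each unnamed node by the set of predicates that it satisfies.
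These labels form a set $S$ with $2^r$ elements. Label each named node by
its predicates together with its names. These labels form a set $D$ with
at most $2^m$ elements.

Partition the state into \emph{regions}. The region $R_0$ contains the
nodes without a named strict ancestor. For a named node $d$, the region
$R_d$ contains the nodes whose nearest named strict ancestor is $d$. Named
nodes are leaves of their regions. Map the state to
$(R_0,R_{c_1},\ldots,R_{c_q})$ in the product $A$ of $q+1$ copies of
$T_S(D)$. The bounds on size, ordinal and width are immediate.

Suppose that the tuple of $s$ is below that of $t$, and choose one
embedding for each region of $s$. Each named node goes to the node with
the same names, so distinct regions go to distinct regions. The union of
the embeddings is thus injective and preserves predicates and constants.
The ancestors of a node of $R_0$ lie in $R_0$. The ancestors of a node of
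$R_d$ are its ancestors in $R_d$, together with $d$ and the ancestors of
$d$. By induction from the roots downwards, the union preserves and
reflects $\preceq$. Hence $s\emb t$. \qed
\end{proof}

\subsection{A Length Function Theorem}

The next two lemmas are of a standard kind \cite{BCW94}. We prove them for
the fundamental sequences fixed above.

\begin{lemma}\label{lem:norm}
Let $N(\beta)\leq n$.
\begin{compactenum}
\item If $\beta<\lambda<\Omega$ and $\lambda$ is a limit, then
  $\beta<\lambda[n]$.
\item If $\beta\leq\alpha<\Omega$, then $F_\beta(n)\leq F_\alpha(n)$.
\end{compactenum}
\end{lemma}

\begin{proof}
(1) We use induction on $N(\lambda)$, with a side induction on $N(\beta)$,
for all $n$ at once. Write $\lambda=\gamma+\tau$ with last summand $\tau$.
If $\beta\leq\gamma$ we are done, since $\tau[n]>0$. Otherwise
$\beta=\gamma+\beta'$ with $\beta'<\tau$ and $N(\beta')\leq N(\beta)$. So
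we may assume $\lambda=\tau$ and $\beta>0$.

If $\tau=\varphi_0(\delta+1)$, then $\beta$ has at most $n$ summands, each
at most $\varphi_0(\delta)$, so $\beta<\tau[n]$. In the other cases
$\tau[n]$ is principal. By the side induction it then suffices to treat a
single summand $\beta=\varphi_j(\eta)$, where $\eta<\beta$.

Let $\tau=\varphi_i(\delta)$ with $\delta$ a limit. If $j<i$, then
$\eta<\tau[n]$ and so $\beta<\varphi_j(\tau[n])=\tau[n]$. If $j=i$, then
$\eta<\delta$, so $\eta<\delta[n]$ and $\beta<\tau[n]$. If $j>i$, then
$\varphi_i(\beta)=\beta<\varphi_i(\delta)$. Hence $\beta<\delta$, and so
$\beta<\delta[n]\leq\tau[n]$.

Let $\tau=\varphi_{i+1}(\delta)$ with $\delta$ not a limit. If $j\leq i$,
then $\eta<\tau[n-1]$ because $N(\eta)\leq n-1$, and so
$\beta\leq\varphi_i(\eta)<\varphi_i(\tau[n-1])=\tau[n]$. If $j>i$, then
$\beta$ is a value of $\varphi_{i+1}$ below $\tau$. Hence
$\delta=\delta'+1$ and $\beta\leq\varphi_{i+1}(\delta')<\tau[n]$.

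(2) We use induction on $\alpha>\beta$. For successors,
$F_{\alpha'}(n)\leq F_{\alpha'+1}(n)$. For limits, apply (1). \qed
\end{proof}

\begin{lemma}\label{lem:descent}
Let $x\geq4$ and $\Omega>\beta_0>\cdots>\beta_\ell$, with
$N(\beta_{j+1})+4\leq F_3^j(x)$ for all $j<\ell$. Then
$F_3^{\ell+1}(x)\leq F_{3+\beta_0}(x)$.
\end{lemma}

\begin{proof}
Put $x_j=F_3^j(x)$. By Lemma~\ref{lem:norm}, $F_\gamma(y)\geq F_3(y)$ for
$3\leq\gamma<\Omega$ and $y\geq3$. We show by downward induction on $j$
that $F_{3+\beta_j}(y)\geq x_{\ell+1}$ for all $y\geq x_j$. For $j=\ell$
this follows from the previous inequality. For $j<\ell$, put
$\gamma=3+\beta_{j+1}$. Then $\gamma+1\leq3+\beta_j$ and
$N(\gamma+1)\leq y$, so
\[
F_{3+\beta_j}(y)\geq F_{\gamma+1}(y)\geq F_\gamma(F_\gamma(y)).
\]
Since $F_\gamma(y)\geq x_{j+1}$, the induction hypothesis applies. \qed
\end{proof}

\begin{proposition}\label{prop:length}
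There is a constant $c$ with the following property. Consider a vocabulary
with at most $m$ symbols, $r$ of which are unary predicates, and let
$x\geq2^{2^{cm}}$. If $s_0,\ldots,s_{\ell-1}$ is a bad sequence of states
with $|s_j|\leq m(j+1)$, then $F_3^{\ell+1}(x)\leq F_\alpha(x)$ for all
$\alpha$ with $\varphi_{2^r+3}(0)\leq\alpha\leq\Omega$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:states} gives a bad sequence in a type $A_0$. Given a
nonempty bad sequence in $A_j$ with first element $a_j$, put
$A_{j+1}=A_j/a_j$ and apply $\rho_{a_j}$ to the remaining elements. By
Lemma~\ref{lem:residual}, this defines types $A_0,\ldots,A_\ell$ with
strictly decreasing ordinals, and $\wid(a_j)\leq m(j+1)$.

Put $x_j=F_3^j(x)$. We claim that $2\,\size(A_{j+1})+4\leq x_j$ for
$j<\ell$. For $j=0$ this follows from Lemma~\ref{lem:residual}(3) if $c$
is large enough. Suppose that it holds for $j$, and that $j+1<\ell$. Since
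$m\leq x_j$, $j+3\leq x_j$ and $x_j\geq10$, we obtain
\[
2\,\size(A_{j+2})+4\leq2(9x_j^2)^{x_j}+4\leq2^{2^{x_j}}\leq x_{j+1}.
\]
Lemma~\ref{lem:descent} now gives $F_3^{\ell+1}(x)\leq F_\beta(x)$, where
$\beta=3+o(A_0)<\varphi_{2^r+3}(0)$ and $N(\beta)\leq x$. For
$\alpha<\Omega$ we conclude by Lemma~\ref{lem:norm}(2). The case
$\alpha=\Omega$ follows, because $F_\Omega(x)=F_{\varphi_x(0)}(x)$ and
$x\geq2^r+3$. \qed
\end{proof}

\begin{corollary}\label{cor:stable}
For a list system of size $m$ with $r$ unary predicates, the chain $(U_j)$
becomes constant, and the least $\ell$ with $U_\ell=U_{\ell+1}$ satisfies
the bound of Proposition~\ref{prop:length}.
\end{corollary}

\begin{proof}
Suppose $U_0\subsetneq\cdots\subsetneq U_\ell$. By
Proposition~\ref{prop:backward}(1), for each $j<\ell$ we can choose
$s_j\in U_{j+1}\setminus U_j$ with $|s_j|\leq m(j+1)$. This sequence is
bad, because each $U_j$ is upward closed. \qed
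\end{proof}

\section{From Counter Machines to List Systems}\label{sec:lower}

The reduction has three steps. We define a game on forests with very large
values (\S\ref{sec:game}). We show that list systems can simulate machines
whose registers hold forests (\S\ref{sec:machines}). We then program such
a machine to compute and certify the value of the game
(\S\ref{sec:program}).

\subsection{A Hydra Game}\label{sec:game}

In this subsection, forests are labelled by natural numbers.

\begin{definition}
Let $u\preceq v$ be nodes of a forest $G$, possibly equal, and let $a$ be
the label of $v$. Let $G_{v,u}$ be the subtree at $v$ with the node $u$
deleted. For a forest $Z$ and $c\in\nat$, the forest $G[v,u;Z,c]$ is
obtained from $G$ by replacing the subtree at $v$ with
\[
G_{v,u}+Z\quad\text{if }a=0,\qquad\qquad
\nd{a-1}^c(G_{v,u}+Z)\quad\text{if }a>0.
\]
A \emph{move} leads from $G$ to $G[v,u]=G[v,u;G_{v,u},|G|]$. The
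\emph{value} $\val(G)$ is the largest number of nodes of a forest
reachable from $G$ by zero or more moves.
\end{definition}

Intuitively, a move deletes one node of a subtree, doubles what is left,
and puts a long chain of smaller labels on top. For example, choosing the
root and the leaf of $\nd{2}\nd{1}$ gives $\nd{1}^2(\nd{2}+\nd{2})$. We do
not require $u$ to be a leaf or a child of $v$, so moves are compatible
with deletions. Precisely, if $G$ is obtained from $H$ by deletions that
spare $u$ and $v$, then
\begin{equation}\label{eq:mono}
Z\emb Z'\ \text{ and }\ c\leq c'\quad\text{imply}\quad
G[v,u;Z,c]\emb H[v,u;Z',c'].
\end{equation}

\begin{lemma}\label{lem:game}
There is no infinite sequence of moves, and only finitely many forests are
reachable from any forest. Moreover, $G\emb H$ implies
$\val(G)\leq\val(H)$, and
\begin{equation}\label{eq:val}
\val(G)=\max\big(\{|G|\}\cup\{\val(G[v,u])\mid u\preceq v\}\big).
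\end{equation}
\end{lemma}

\begin{proof}
Define ordinals by $h(\emptyset)=0$, $h(G+H)=h(G)\oplus h(H)$ and
$h(\nd{a}G)=\theta_a(h(G))$. These operations are strictly increasing, so
replacing a subtree by a forest with a smaller ordinal decreases the
ordinal of the whole forest. In particular, deleting a node decreases it.
Thus, if $\tau=\theta_a(\delta)$ is the ordinal of the subtree at $v$, we
have $h(G_{v,u})<\tau$. By (\ref{eq:closed}), the forest that replaces
this subtree in a move also has an ordinal below $\tau$. So moves decrease
$h$. Each forest has finitely many moves, and K\"onig's lemma gives
finiteness. By (\ref{eq:mono}), if $G\emb H$ then every move of $G$ leads
to a forest that embeds in the result of a move of $H$. This gives
monotonicity. Equation (\ref{eq:val}) follows from the definition. \qed
\end{proof}

For $\alpha<\Omega$ with normal form $\sum_j\varphi_{i_j}(\delta_j)$, we
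define the forest $\code{\alpha}=\sum_j\nd{i_j+1}\code{\delta_j}$. Thus
$\code{0}=\emptyset$ and $\code{\alpha+1}=\code{\alpha}+\nd{1}$. Passing
to a normal form only removes symbols, so for all $\gamma,\delta<\Omega$
we have
\begin{equation}\label{eq:code}
\code{\gamma+\delta}\emb\code{\gamma}+\code{\delta},\qquad
\code{\varphi_i(\delta)}\emb\nd{i+1}\code{\delta}.
\end{equation}

\begin{lemma}\label{lem:large}
For all $\alpha<\Omega$, all $n\in\nat$ and all forests $H$,
\[
\val\big(H+\nd{1}\code{\alpha}+n\cdot\nd{0}\big)\ \geq\
\val\big(H+F_\alpha(n)\cdot\nd{0}\big).
\]
\end{lemma}

\begin{proof}
Write $G\Rightarrow_nG'$ if $G'$ is obtained from $G$ by a sequence of
deletions and of steps from $E$ to $E[v,u;E_{v,u},n+1]$. This relation is
preserved by adding a root or a disjoint forest on both sides. In the
presence of $n$ additional nodes, a move inserts a chain of length at
least $n+1$, if it inserts one at all. Hence, by Lemma~\ref{lem:game},
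\begin{equation}\label{eq:sim}
G\Rightarrow_nG'\quad\text{implies}\quad
\val(G+n\cdot\nd{0})\geq\val(G'+n\cdot\nd{0}).
\end{equation}
Taking for $v$ the root, and for $u$ either the root or the displayed leaf
$\nd{1}$, we obtain:
\begin{compactenum}[(a)]
\item $\nd{0}G\Rightarrow_nG+G$;
\item $\nd{a+1}\Rightarrow_n\nd{a}^{n+1}\emptyset$;
\item $\nd{a+1}(G+\nd{1})\Rightarrow_n\nd{a}^{n+1}(E+E)$, where
  $E=\nd{a+1}G$.
\end{compactenum}
By (b) and deletions, every tree whose root label is at least $a$ reduces
to $\nd{a}$. By (c) with $a=0$, followed by (a) and deletions,
\begin{equation}\label{eq:succ}
\nd{1}(G+\nd{1})\Rightarrow_n(n+1)\cdot\nd{1}G.
\end{equation}

We claim that $\code{\lambda}\Rightarrow_n\code{\lambda[n]}$ for every
limit $\lambda<\Omega$. We use induction on $N(\lambda)$, and finish each
case by deletions according to (\ref{eq:code}). For a sum, and for
$\varphi_i(\delta)$ with $\delta$ a limit, apply the induction hypothesis
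to the last summand and to $\delta$, respectively. For
$\varphi_0(\delta+1)$ use (\ref{eq:succ}), and for $\varphi_{i+1}(0)$ use
(b). For $\varphi_{i+1}(\delta+1)$, rule (c) gives $\nd{i+1}^{n+1}(E+E)$
with $E=\nd{i+2}\code{\delta}$, and the second copy of $E$ reduces to
$\nd{1}$. This proves the claim.

The lemma now follows from (\ref{eq:sim}) by induction on $\alpha$, for
all $n$ and $H$ at once. For $\alpha=0$, use $\nd{1}\Rightarrow_n\nd{0}$.
For a successor, use (\ref{eq:succ}) and apply the induction hypothesis
$n+1$ times. For a limit, use the claim. \qed
\end{proof}

\subsection{Forest Machines}\label{sec:machines}

Fix finitely many \emph{registers}. Each is either a \emph{counter},
holding a natural number, or a \emph{forest register}, holding a forest
over a finite alphabet $\Lambda$, up to isomorphism. A \emph{valuation}
gives a value to each register.

We represent valuations by states. A counter is a unary predicate, and its
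value is the number of nodes that satisfy it. After padding $\Lambda$, we
identify it with the nonzero bit vectors of some length
$O(\log|\Lambda|)$, and a forest register has one unary predicate per bit.
A node belongs to the register if its vector is nonzero, and the vector is
then its label. The value of the register is the forest that $\preceq$
induces on these nodes.

A state that represents a valuation is called an \emph{overlay} of it.
Registers may share nodes, and nodes of different registers may be
comparable, so one valuation has many overlays. A node that belongs to no
register is \emph{spare}.

\begin{definition}
An \emph{instruction} is an $\exists^*\forall^*$ sentence over $\preceq$
and two copies, old and new, of the register predicates, whose truth is
unaffected by adding isolated nodes that are spare in both copies. It
leads from a valuation $\nu$ to a valuation $\nu'$ if it is satisfied by
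some overlays of $\nu$ and $\nu'$ with the same universe and the same
order.

A \emph{forest machine} is a finite graph of control locations whose edges
carry instructions. An \emph{accepting run} goes from a designated initial
location, with all registers empty, to a designated final location. A
\emph{lossy} run may also delete nodes of forest registers and decrease
counters between instructions.
\end{definition}

Intuitively, an instruction may choose the overlay that suits it. For
instance, the universal sentence ``every node of $\rX$ is a node of $\rZ$
with the same label'' holds in some overlay exactly when $\rX\emb\rZ$.

\begin{lemma}\label{lem:machine}
From a forest machine one can construct in polynomial time a list system,
whose unary predicates are the register predicates, such that:
\begin{compactenum}
\item if the machine has an accepting run, then the system is unsafe;
\item if the system has a lossy error run, then the machine has an
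  accepting lossy run.
\end{compactenum}
\end{lemma}

\begin{proof}
We use one constant for each location and a further constant
$\mathit{pc}$. The location constants are initially distinct and never
change. The current location is the one whose constant equals
$\mathit{pc}$. Initially all registers are empty and the location is
initial. The error states are those at the final location.

There are three kinds of transitions. The first executes an instruction,
updates $\mathit{pc}$, and leaves $\preceq$ unchanged. The other two are
\emph{neutral} and change only what is stated.
\begin{compactitem}
\item \emph{Redirection.} Choose nodes $x$ and $y\not\preceq x$, and make
  $y$ the parent of $x$. The new order is
  \[
  u\preceq'v\iff\big(u\preceq v\wedge(u\not\preceq x\vee v\preceq x)\big)
  \vee(u\preceq x\wedge y\preceq v).
  \]
  We may also make $x$ a root, by omitting the last disjunct. The step is
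  allowed only if $\preceq$ and $\preceq'$ agree on the nodes of each
  forest register.
\item \emph{Handover.} Choose a register, a node $x$ in it and a node $w$
  outside it. Then $w$ replaces $x$ in this register, with the same label.
  For a forest register, the step is allowed only if
  $z\preceq x\Leftrightarrow z\preceq w$ and
  $x\preceq z\Leftrightarrow w\preceq z$ for all other nodes $z$ of the
  register.
\end{compactitem}
Each kind is defined by $\exists^*\forall^*$ sentences, and so is their
disjunction $\Tr$. Neutral steps preserve the valuation and the location.
Passing to a substructure preserves the location and causes only losses in
the registers. This proves (2).

For (1) we may ignore the constants, since no step depends on where the
location constants point. We claim that any two overlays of a valuation
$\nu$ with the same number $n$ of nodes are connected by neutral steps, up
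to isomorphism, if $n$ is at least the total size of the values in $\nu$.
Each neutral step can be undone by another one. It thus suffices to bring
every overlay to a form that depends only on $\nu$ and $n$.

We first make the registers disjoint. If a node $x$ lies in two registers,
then there is a spare node $w$. Redirect the children of $w$ to the parent
of $w$, then $w$ to the parent of $x$, and then $x$ to $w$. Where a parent
is missing, make the node a root instead. These steps preserve the order
on all nodes other than $w$, so they are allowed. Now $x$ and $w$ compare
in the same way with every other node, and we hand over one register of
$x$ to $w$. This uses up a spare node, so the process terminates.

Next, call a node \emph{misplaced} if it has a parent and the two do not
lie in a common forest register. Take a minimal misplaced node $x$. Either
$x$ is a leaf, or its whole subtree lies in one forest register. Redirect
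$x$ to its nearest strict ancestor in the same forest register, or make it
a root if there is no such ancestor. This step is allowed, and it reduces
the number of misplaced nodes. When none remains, the state is the
disjoint union of the forests in $\nu$ and of isolated nodes, which are
spare or belong to one counter. This proves the claim.

Given an accepting run, take overlays that witness each of its
instructions, and pad them with isolated spare nodes to a common,
sufficiently large size. By the claim, neutral steps connect consecutive
overlays. We obtain a sequence of transitions from an initial state to an
error state. \qed
\end{proof}

\begin{remark}
Each transition above either redirects a single pointer or leaves all
pointers unchanged. The construction does use universal guards and
simultaneous updates of unary predicates, both of which belong to the
model of \cite{PISKS16}. \hfill$\blacksquare$
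\end{remark}

\subsection{Computing and Certifying a Budget}\label{sec:program}

By a \emph{counter machine} we mean a deterministic machine with three
counters $\rK_1,\rK_2,\rK_3$, initially zero, which has increments,
decrements and zero tests, and which empties its counters before it halts.

Fix a counter machine $M$ and a forest $G$ with labels in
$\{0,\ldots,k\}$. Our forest machine has the counters
$\rB,\rC,\rK_1,\rK_2,\rK_3$ and the forest registers $\rX,\rZ,\rP$. The
counter $\rB$ is the budget and $\rP$ is the pool. Forests are labelled in
$\{0,\ldots,k\}$, with two additions. First, the labels of $\rX$ carry
four Boolean \emph{flags}, which we ignore when we view $\rX$ as a
position of the game. Second, some roots of $\rP$ have a special label
$\bullet$. An \emph{entry} of $\rP$ is the forest strictly below a node
labelled $\bullet$. The program is as follows.

\begin{framed}
\noindent
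\begin{tabular}{r@{\quad}l}
&\emph{Phase I: compute the budget}\\
1&$\rX:=G$\\
2&repeat any number of times:\\
3&\qquad flag nodes $u\preceq v$ of $\rX$;\ \ $\rZ:=\rX_{v,u}$;\ \
  $\rC:=|\rX|$\\
4&\qquad $\rX:=\rX[v,u;\rZ,\rC]$\\
5&$\rB:=|\rX|$\\[1.5mm]
&\emph{Phase II: simulate}\\
6&run $M$ until it halts, keeping $\rB+\rK_1+\rK_2+\rK_3$ constant\\[1.5mm]
&\emph{Phase III: certify the budget}\\
7&repeat any number of times:\\
8&\qquad $\rX:={}$any forest with at most $\rB$ nodes\\
9&\qquad for each node $v$ of $\rX$, for each node $u\preceq v$ of $\rX$:\\
10&\qquad\qquad choose $\rZ,\rC$ such that $\rX[v,u;\rZ,\rC]$ embeds in an
  entry of $\rP$\\
11&\qquad\qquad check that $\rX_{v,u}\emb\rZ$ and $|\rX|\leq\rC$\\
12&\qquad $\rP:=\rP+\nd{\bullet}\rX$\\
13&check that $G$ embeds in an entry of $\rP$, and accept
\end{tabular}
\end{framed}

We now specify the instructions. Registers that are not assigned keep
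their predicates, and lines 1, 4 and 8 leave all flags unset.

\smallskip\noindent\emph{Loops.}
Each of the two loops in line 9 has a flag \emph{current} and a flag
\emph{done}. An iteration flags as current some node of its range that is
not done, executes the body, and then changes that node from current to
done. The loop may exit when all nodes of its range are done, and it then
clears its flags. Lines 3 and 4 use the two current flags for $v$ and $u$.
Every instruction that mentions a current node asserts its existence, so
the machine blocks if that node has been lost.

\smallskip\noindent\emph{Simple assignments and checks.}
Lines 1 and 13 name the nodes of $G$ by existential variables. Lines 3 and
5 give each assigned register the relevant nodes of $\rX$. In line 6, an
increment moves a node of $\rB\setminus\rK_i$ from $\rB$ to $\rK_i$, a
decrement does the converse, and a zero test says that $\rK_i$ is empty.
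Line 8 says that every node of the new $\rX$ is in $\rB$ and has a label
in $\{0,\ldots,k\}$. Line 11 says that every node of $\rX_{v,u}$ is in
$\rZ$ with the same label, and that every node of $\rX$ is in $\rC$. Line
12 takes a node that is incomparable with all nodes of $\rP$ and strictly
above all nodes of $\rX$. It adds this node, with label $\bullet$, and the
nodes of $\rX$ to $\rP$.

\smallskip\noindent\emph{Lines 4 and 10.}
Let $T$ be the subtree of $\rX$ at $v$. We say that $\rZ$ and $\rC$
\emph{fit} at $v$ if the following universal conditions hold:
\begin{compactitem}
\item $\rX$, $\rZ$ and $\rC$ are pairwise disjoint, and $\rC$ is a chain;
\item every node of $T$ is incomparable with every node of $\rZ$, and all
  nodes of $T\cup\rZ$ are below all nodes of $\rC$;
\item for $x\in\rX\setminus T$ and $w\in\rZ\cup\rC$, we have
  $x\not\preceq w$, and $w\preceq x$ iff $v\preceq x$.
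\end{compactitem}
Let $a$ be the label of $v$. Let $R$ consist of the nodes of
$(\rX\setminus\{u\})\cup\rZ$ with their labels and, if $a>0$, of the nodes
of $\rC$ with label $a-1$. If $\rZ$ and $\rC$ fit, then the forest induced
on $R$ is $\rX[v,u;\rZ,\rC]$. Line 4 says that the old $\rZ$ and $\rC$ fit
and that the new $\rX$ is $R$. Line 10 says that the new $\rZ$ and $\rC$
fit, and that for some node $p$ of $\rP$ labelled $\bullet$, every node of
$R$ lies in $\rP$, with the same label, strictly below $p$.

\smallskip
All these sentences have prefix $\exists^*\forall^*$ and size polynomial
in $k+|G|$. Whenever one of them is executed, it has the effect, or
guarantees the condition, written in the program.

We need the converse only when the embeddings in lines 10, 11 and 13 are
isomorphisms, and then suitable overlays exist. For line 4, place $\rZ$
beside the subtree at $v$ and insert the chain $\rC$ above both. For line
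10, do the same with the new $\rZ$ and $\rC$, put a node $p$ on top, and
let $R$ and $p$ represent the entry and its root. For line 11, let $\rZ$
and $\rC$ consist of nodes of $\rX$. For line 8, arrange nodes of $\rB$
into the desired forest. For line 12, put a spare node on top of $\rX$. In
each case, place all other entries and registers disjointly from the rest.

\begin{lemma}\label{lem:program}
If $M$ halts and the sum of its counters never exceeds $\val(G)$, then the
forest machine has an accepting run. If the forest machine has an
accepting lossy run, then $M$ halts.
\end{lemma}

\begin{proof}
For the first assertion, lines 3 and 4 perform one move of the game, so
Phase I can end with $\rB=\val(G)$. This budget suffices for Phase II,
which restores it. By Lemma~\ref{lem:game}, the forests reachable from $G$
can be listed so that each comes after the results of all its moves. Each
has at most $\val(G)$ nodes and labels at most $k$. In Phase III we treat
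them in this order. In line 10 we choose $\rZ=\rX_{v,u}$ and $\rC=|\rX|$,
which is possible because $\rX[v,u]$ is already an entry. In the end $G$
is an entry, and line 13 succeeds.

For the second assertion, consider an accepting lossy run. Between two
assignments, a register can only lose nodes or change flags, so we can
follow its surviving nodes along the run.

\smallskip\noindent\emph{Phase I.}
We claim that $\val(\rX)\leq\val(G)$ throughout. Losses preserve this
inequality by Lemma~\ref{lem:game}. Let $E$ be the value of $\rX$ at an
execution of line 3. When line 4 is executed, $\rX$ is obtained from $E$
by deletions that spare $u$ and $v$, and we have $\rZ\emb E_{v,u}$ and
$\rC\leq|E|$. By (\ref{eq:mono}), the new value of $\rX$ embeds in
$E[v,u]$. This proves the claim. Hence $\rB\leq\val(G)$ when Phase II
starts.

\smallskip\noindent\emph{Phase III.}
Let $b$ be the value of $\rB$ when this phase starts. We claim that at all
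times
\begin{equation}\label{eq:pool}
\text{every entry $E$ of $\rP$ satisfies }\val(E)\leq b.
\end{equation}
Initially there is no entry. A loss shrinks an entry or removes it,
because the nodes under a lost $\bullet$ are below no other $\bullet$. So
losses preserve (\ref{eq:pool}).

Consider an execution of line 12 that adds the entry $E$. Then $|E|\leq b$
by line 8. Let $u\preceq v$ be nodes of $E$. Both have been in $\rX$ since
line 8, so the exit conditions of the loops ensure that lines 10 and 11
were executed for this pair. Let $H$, $Z$ and $c$ be the values of $\rX$,
$\rZ$ and $\rC$ immediately after that execution of line 10. The registers
$\rZ$ and $\rC$ can only shrink before the check in line 11, and $\rX$ can
only shrink after it. Therefore $E_{v,u}\emb Z$ and $|E|\leq c$. By
(\ref{eq:mono}),
\[
E[v,u]=E[v,u;E_{v,u},|E|]\ \emb\ H[v,u;Z,c].
\]
The right-hand side embedded in an entry when line 10 was executed. By
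(\ref{eq:pool}) at that time, $\val(E[v,u])\leq b$. This holds for all
pairs $u\preceq v$ of $E$, so (\ref{eq:val}) gives $\val(E)\leq b$. This
proves (\ref{eq:pool}). Line 13 now yields $\val(G)\leq b$.

\smallskip\noindent\emph{Phase II.}
The sum $\rB+\rK_1+\rK_2+\rK_3$ is at most $\val(G)$ at the start of this
phase, and at least $b\geq\val(G)$ at its end. Instructions preserve the
sum, and every loss in one of these four counters decreases it. So there
was no such loss. The simulation was exact, and $M$ halts. \qed
\end{proof}

\begin{proposition}\label{prop:reduction}
Given a counter machine $M$ and a forest $G$ with labels in
$\{0,\ldots,k\}$, one can construct, in time polynomial in $|M|+|G|+k$, a
list system with $O(\log(k+2))$ unary predicates such that:
\begin{compactenum}
\item if $M$ halts and the sum of its counters never exceeds $\val(G)$,
  then the system is unsafe;
\item if $M$ does not halt, then the system has a universal invariant.
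\end{compactenum}
\end{proposition}

\begin{proof}
The forest machine above has eight registers and an alphabet of size
$O(k+1)$. Apply Lemmas~\ref{lem:machine} and~\ref{lem:program}. In case
(2) there is no lossy error run, so an invariant exists by
Proposition~\ref{prop:backward} and Corollary~\ref{cor:stable}. \qed
\end{proof}

\section{The Complexity of Universal Invariant Inference}\label{sec:main}

We now combine the two previous sections. An unsafe system has no
invariant of any kind. We say that a reduction to $\INV$ is \emph{strong}
if every system that it produces is either unsafe or has a universal
invariant.

\subsection{Matching Bounds}

\begin{lemma}\label{lem:hard}
For $3\leq\alpha\leq\Omega$, the problem $\INV$ is $\FC{\alpha}$-hard
under strong reductions. For $\alpha=\varphi_i(0)$ with $i\geq1$, the
reductions use $O(\log(i+2))$ unary predicates.
\end{lemma}

\begin{proof}
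Let $L$ be decided by a deterministic Turing machine in time
$F_\alpha(p(n))$, where $p\in\FF{\alpha}$. Given an input of length $n$,
put $x=p(n)$ and $t=F_\alpha(x)$. The standard simulation of a tape by
counters \cite{FMR68} gives, in polynomial time, a counter machine $M$
that halts iff the input is \emph{not} in $L$, and whose counters have sum
at most $2^{d(t+n)}$, for a constant $d$.

Let $\alpha'=\alpha$ if $\alpha<\Omega$, and $\alpha'=\varphi_x(0)$
otherwise. In both cases $F_{\alpha'}(x)=t$. With $e=d+n+1$, put
\[
G=e\cdot\nd{1}\code{2}+\nd{1}\code{\alpha'}+x\cdot\nd{0}.
\]
We apply Lemma~\ref{lem:large} $e+1$ times. Since $F_2(y)\geq2^y$ and
$F_2(y)\geq2y$, we obtain
\[
\val(G)\ \geq\ F_2^e(t)\ \geq\ 2^{2^{d+n}t}\ \geq\ 2^{d(t+n)}.
\]
By Proposition~\ref{prop:reduction}, the system built from $M$ and $G$ has
a universal invariant if the input is in $L$, and is unsafe otherwise.
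Since $\code{\varphi_i(0)}=\nd{i+1}$, the construction takes time
polynomial in $n+x$ once $x$ is computed, so it is in $\FF{\alpha}$. For
$\alpha=\varphi_i(0)$, the labels of $G$ are at most $i+1$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
The problem $\INV$ is $\FC{\varphi_\omega(0)}$-complete, and hardness
holds under strong reductions.
\end{theorem}

\begin{proof}
Hardness is Lemma~\ref{lem:hard}. For membership, consider a system of
size $m$. By Proposition~\ref{prop:backward}(1), $U_j$ is the upward
closure of its states with at most $mj$ elements. We compute these states
for $j=1,2,\ldots$ by exhaustive search, and stop at the least $\ell$ with
$U_\ell=U_{\ell+1}$. We then test whether $U_\ell$ contains an initial
state. If it does, it contains one with at most $m(\ell+1)$ elements,
obtained by keeping a small substructure in $U_\ell$ and the witnesses of
$\Init$. By Proposition~\ref{prop:backward}(2), this decides $\INV$.

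Let $x=2^{2^{cm}}$ for a sufficiently large constant $c$, and let
$y=F_3^\ell(x)\geq m+\ell+1$. All structures inspected have at most $y^2$
elements, so the running time is at most
\[
2^{y^{O(1)}}\ \leq\ F_3(y)\ =\ F_3^{\ell+1}(x).
\]
By Corollary~\ref{cor:stable}, this is at most $F_\Omega(2^{2^{cm}})$.
\qed
\end{proof}

\begin{theorem}\label{thm:fixed}
For every $r$, the problem $\INV_r$ is in $\FC{\varphi_{2^r+3}(0)}$. There
is a constant $d$ such that $\INV_r$ is $\FC{\varphi_i(0)}$-hard whenever
$i\geq1$ and $r\geq d\log_2(i+2)$.
\end{theorem}

\begin{proof}
For membership, use the algorithm of Theorem~\ref{thm:main} and apply
Corollary~\ref{cor:stable} with $\alpha=\varphi_{2^r+3}(0)$. Hardness is
the second assertion of Lemma~\ref{lem:hard}. \qed
\end{proof}

\subsection{Consequences for Inference Procedures}

A procedure such as $\mathrm{PDR}^\forall$ \cite{KBIRS17} returns an
invariant, a counterexample, or a proof that no universal invariant
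exists. The first part of the next statement applies to any procedure of
this kind.

\begin{corollary}\label{cor:pa}
\begin{compactenum}
\item If an algorithm distinguishes the unsafe list systems from those
  with a universal invariant, then Peano arithmetic does not prove that it
  terminates on all list systems.
\item If a list system of size $m$ has a universal invariant, then it has
  one with at most $F_{\varphi_\omega(0)}(2^{2^{cm}})$ variables, for a
  constant $c$. No provably total function of Peano arithmetic can replace
  this bound.
\end{compactenum}
\end{corollary}

\begin{proof}
We use two known facts. The provably total functions of Peano arithmetic
belong to $\FF{\varepsilon_0}$ \cite[Chapter~4]{SW12}. For
$3\leq\alpha<\varepsilon_0$, some problem in $\FC{\alpha}$ has a
characteristic function outside $\FF{\alpha}$
\cite[Section~5]{Schmitz16}.

(1) Otherwise the algorithm computes a function in $\FF{\alpha}$, for some
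$3\leq\alpha<\varepsilon_0$. Composing it with the strong reductions of
Lemma~\ref{lem:hard}, we would decide every problem of $\FC{\alpha}$
within $\FF{\alpha}$, a contradiction.

(2) By Proposition~\ref{prop:backward}, $m\ell$ variables suffice, and
Corollary~\ref{cor:stable} gives the stated bound on this number. Suppose
that $f(m)$ variables always suffice. Up to equivalence, the universal
sentences with $f(m)$ variables can be listed in time elementary in
$m+f(m)$. Each can be tested for being an invariant within such a time
bound, by three satisfiability tests for $\exists^*\forall^*$ sentences.
If $f$ were provably total, $\INV$ would be decidable within
$\FF{\varepsilon_0}$, which is impossible as in (1). \qed
\end{proof}

\section{Conclusions and Future Work}

The existence of a universal inductive invariant for a list system is
complete for $\FC{\varphi_\omega(0)}$. The plain backward search is thus
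optimal at the granularity of the fast-growing classes, and a fixed number
of unary predicates already takes the problem beyond
$\FC{\varepsilon_0}$. The certification of the budget relies on a game
that terminates, branches finitely and is compatible with losses. It needs
no canonical strategy for that game, so it may be useful for other lossy
models on unordered structures.

Several questions remain. For a fixed number $r$ of predicates, our two
Veblen indices are both exponential in $r$, but they do not coincide. We
do not know whether the lower bound persists for programs with only
quantifier-free guards and single-cell updates. Finally, one may extend
the vocabulary by a ternary relation that compares least common ancestors.
Embeddings then become stricter, and our upper bound no longer applies.

\end{document}
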